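\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title[Automorphisms of Character Varieties]
{Automorphisms of Character Varieties of Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homeomorphisms and sign characters of a surface act on its
$\SL_2(\C)$-character variety. We show that for a closed non-orientable surface
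of genus at least three they account for all automorphisms, and even for all
dominant morphisms to or from the character variety of any closed hyperbolic
surface.
\end{abstract}

\maketitle

\section{Introduction}

The character variety $X(S)$ of a closed connected surface $S$ is the affine
variety whose points are the characters of representations
$\pi_1(S)\to\SL_2(\C)$. It has two evident kinds of symmetries. A homeomorphism
acts by precomposition, and a \textit{sign character}
$\varepsilon:\pi_1(S)\to\{\pm1\}$ acts by multiplication. Answering a question of
Souto, March\'e-Simon~\cite{MS} proved that these generate the group of algebraic
automorphisms of $X(S)$ when $S$ is orientable of genus at least two.

Their proof recognizes measured laminations among the valuations on $\C[X(S)]$ and
then applies the theorem of Ivanov~\cite{Iv} on the curve complex. It depends on
the density of uniquely ergodic filling laminations. This density fails on the
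closed non-orientable surface $N_g$ of genus $g$, where almost every measured
lamination has a one-sided closed leaf by Danthony-Nogueira~\cite{DN}. Moreover,
the analogue of Ivanov's theorem for $N_g$, due to Atalan-Korkmaz~\cite{AK},
requires $g\geq5$. To our knowledge, the automorphism group of $X(N_g)$ has
remained unknown.

Our goal is to determine this group for every $g\geq3$. The argument applies to
all \textit{dominant} morphisms, that is, morphisms with Zariski dense image, and
it allows the two surfaces to be different.

\begin{mainthm}
Let $S$ and $S'$ be closed connected surfaces of negative Euler characteristic, at
least one of which is non-orientable. For every dominant morphism
$\Phi:X(S)\to X(S')$ there are a homeomorphism $h:S\to S'$ and a sign character
$\varepsilon$ with $\Phi[\rho]=[(\varepsilon\rho)\circ h_*^{-1}]$. In particular,
\[
\Aut(X(N_g))\cong
\begin{cases}
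(\Z/2)^g\rtimes\Mod(N_g) & \text{if } g\geq4,\\
(\Z/2)^3\rtimes\PGL_2(\Z) & \text{if } g=3.
\end{cases}
\]
\end{mainthm}

Here $\Mod(N_g)$ is the mapping class group. The two assertions appear as
Theorem~\ref{thm:main} and Corollary~\ref{cor:aut} in Section~\ref{sec:main}. One
consequence is that $X(N_{2g})$ and the character variety of the orientable
surface of genus $g\geq2$ have the same dimension, but neither dominates the
other. The conclusion is false for the Klein bottle.

Representation varieties of non-orientable surfaces were studied by
Benyash-Krivets and Chernousov~\cite{BC} and by Przytycki-Sikora~\cite{PS}.
Palesi~\cite{Pa} used the twist flows of Goldman~\cite{Go1} to study the action of
$\Mod(N_g)$ on $\mathrm{SU}(2)$-characters, and Chen~\cite{Ch} recently gave an
equation for a dense open subset of $X(N_3)$.

Our proof follows twist flows rather than laminations, and it borrows three ideas.
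The use of valuations to study automorphisms is taken from~\cite{MS}. Passing from
a valuation to a pants decomposition through the construction of
Culler-Shalen~\cite{CS}, and viewing the level sets of its traces as algebraic
tori, is done for orientable surfaces by Whang~\cite{Wh}. Finally, we build the
homeomorphism from finitely many curves indexed by the chords of a polygon, in the
manner of the finite rigid sets of Aramayona-Leininger~\cite{AL}. No rigidity
theorem for curve complexes is needed.

The paper is arranged as follows. Section~\ref{sec:prelim} collects facts on
curves, character varieties and twist flows. Section~\ref{sec:grading} attaches a
grading and a valuation to each maximal system of two-sided curves. In
Section~\ref{sec:curves} we show that a dominant morphism induces a map on curves
preserving traces up to sign and intersection numbers. Section~\ref{sec:main}
produces the homeomorphism, and Section~\ref{sec:klein} treats the Klein bottle.

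\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:klein}, $S$ is a closed connected surface with $\chi(S)<0$,
orientable or not, and $d=-3\chi(S)$. We write $N_{g,n}$ for the non-orientable
surface of genus $g$ with $n$ holes.

\subsection{Curves and Systems}\label{sec:systems}

A \textit{curve} is the isotopy class of a simple closed curve that bounds neither
a disc nor a M\"obius band. Curves in a subsurface are understood not to be
parallel to its boundary. We write $i(\gamma,b)$ for the geometric intersection
number, and say that $b$ \textit{crosses} $\gamma$ if $i(\gamma,b)>0$. The surface
$N_{2,1}$ contains only one two-sided curve, and all two-sided curves of $N_3$ lie
in a single one-holed torus~\cite{Sch}.

A \textit{system} is a set of pairwise disjoint two-sided curves. Cutting $S$
along a maximal system $\tau$ gives $-\chi(S)$ \textit{pieces}, each of which is a
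pair of pants or a copy of $N_{1,2}$. If $r$ pieces are of the second kind, then
counting boundary components gives
\begin{equation}\label{eq:count}
2|\tau|=d-r.
\end{equation}
We call $\tau$ \textit{top dimensional} if $r\leq1$, that is, if
$|\tau|=\lfloor d/2\rfloor$. Each $\gamma\in\tau$ has a \textit{dual}: a curve,
possibly one-sided, that crosses $\gamma$ and no other element of $\tau$. It
follows that a two-sided curve is determined by the set of curves crossing it.

We use two particular constructions of systems.

\smallskip
\noindent\textit{The system $\tau_0$.}
Let $\Sigma_0=S$ if $S$ is orientable. If $S=N_g$, let $\Sigma_0$ be an orientable
subsurface whose complement is one M\"obius band for odd $g$ and two M\"obius
bands for even $g$. Since $\Sigma_0$ has positive genus, it has a pants
decomposition $\tau_0$ by nonseparating curves. No pair of pants of $\tau_0$
contains two boundary components of $\Sigma_0$. Hence $\tau_0$ is a maximal system
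of $S$, and $r\leq2$.

\smallskip
\noindent\textit{The system $\tau_Y$.}
Let $Y\subset S$ be a one-holed torus. There is a system $\tau_Y$ outside the
interior of $Y$ such that $\tau_Y\cup\{\gamma\}$ is top dimensional for every
curve $\gamma$ in $Y$. If $\chi(S)$ is even, take $\partial Y$ together with
two-sided curves cutting $S\setminus Y$ into pairs of pants. If $\chi(S)$ is odd,
choose a one-sided curve $\alpha$ disjoint from $Y$ with orientable complement,
and do the same in the surface cut along $\alpha$. For $S=N_3$ we take
$\tau_Y=\emptyset$.

\subsection{The Character Variety}

Let $A=\C[X(S)]$. This ring is generated by the trace functions $t_w$,
$w\in\pi_1(S)$. Since $t_w$ is unchanged when $w$ is conjugated or inverted, every
curve $b$ has a trace $t_b$. We refer to~\cite{Go2} for the classical trace
identities, such as $t_vt_w=t_{vw}+t_{vw^{-1}}$, and for the fact that all traces
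on a group generated by $v$ and $w$ are polynomials in $t_v,t_w,t_{vw}$.

\begin{lemma}\label{lem:irred}
The variety $X(S)$ is irreducible of dimension $d$.
\end{lemma}
\begin{proof}
For orientable $S$ see~\cite{RBC}. For $S=N_g$ we include a short argument
(cf.~\cite{BC,PS}). Put $G=\SL_2(\C)$ and $w_k=x_1^2\cdots x_k^2$, and let
$d_k^{\pm}$ be the dimension of $\{w_k=\pm I\}\subset G^k$. A matrix other than
$-I$ has at most two square roots in $G$, and the square roots of $-I$ form a
surface. Thus $d_1^+=0$, $d_1^-=2$ and
$d_k^\pm\leq\max(3k-3,\,d_{k-1}^\mp+2)$. This gives $d_2^-\leq3$, $d_2^+\leq4$ and
$d_k^\pm\leq3k-3$ for $k\geq3$.

Every component of $R=\{w_g=I\}$ has dimension at least $3g-3$. The subset of $R$
where $\tr x_g=0$ has dimension at most $d_{g-1}^-+2\leq3g-4$, so its complement
is dense. By the formula $x_g=(w_{g-1}^{-1}+I)/t$ with $t=\tr x_g$, this
complement is isomorphic to
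\[
\{(x_1,\ldots,x_{g-1},t)\in G^{g-1}\times\C^*\mid t^2=\tr w_{g-1}+2\}.
\]
It is irreducible of dimension $3g-3$ unless $\tr w_{g-1}+2$ is the square of a
regular function. Such a function would be invariant under conjugation. But on
setting $x_j=I$ for $j\geq3$ we get $\tr w_{g-1}+2=abc-a^2-b^2+4$, where $a,b,c$
are the traces of $x_1,x_2,x_1x_2$, and this is not a square in $\C[a,b,c]$.
Hence $R$ is irreducible. It contains irreducible representations, for instance
those of the next subsection, so $\dim X(S)=3g-6=d$.
\end{proof}

We write $K$ for the field of fractions of $A$.

\subsection{Teichm\"uller Space and Twist Flows}

The Teichm\"uller space $\T=\T(S)$ is a real analytic cell of dimension $d$. Given
a pants decomposition, in which one-sided curves are allowed, the lengths of all
its curves and the twists along the two-sided ones are coordinates on $\T$.

The holonomy of a hyperbolic structure takes values in
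$\PGL_2(\mathbb R)\subset\mathrm{PSL}_2(\C)$, and it lifts to $\SL_2(\C)$
by~\cite{Cu}. Choosing the lifts continuously, we get an analytic map
$\T\to X(S)$. For $w\neq1$ of length $\ell$, the trace $t_w$ is
$\pm2\cosh(\ell/2)$ if $w$ preserves orientation and
$\pm2\sqrt{-1}\sinh(\ell/2)$ otherwise. In particular $t_w\neq0,\pm2$. Near a
generic point of $\T$, some $d$ length functions are coordinates. Hence the image
of $\T$ is Zariski dense by Lemma~\ref{lem:irred}, and we regard $A$ as a ring of
analytic functions on $\T$. The traces of the curves in a pants decomposition are
algebraically independent.

For a two-sided curve $\gamma$, orient an annular neighborhood of $\gamma$ and let
$\tw_\gamma^s:\T\to\T$ be the Fenchel-Nielsen twist through distance $2s$. Let
$\partial_\gamma$ be the vector field of this flow. Put
$\Delta_\gamma=t_\gamma^2-4$, which is positive on $\T$, and
$D_\gamma=\sqrt{\Delta_\gamma}\,\partial_\gamma$.

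\begin{lemma}\label{lem:twist}
Let $\gamma$ be a two-sided curve.
\begin{enumerate}
\item For $f\in A$ we have a finite expansion
$f\circ\tw_\gamma^s=\sum_{m\in\Z}f_me^{ms}$ with $f_m$ analytic on $\T$. We call
the integers $m$ with $f_m\neq0$ the \emph{exponents} of $f$ along $\gamma$.
\item If $b$ is a curve and $n=i(\gamma,b)$, then the exponents of $t_b$ lie in
$\{-n,-n+2,\ldots,n\}$ and include $n$ and $-n$.
\item The derivation $D_\gamma$ maps $A$ to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the geodesic representing $w$ crosses $\gamma$ exactly $n$ times. If
$n=0$, then $t_w$ is invariant. Otherwise choose at each crossing a frame in which
the corresponding lift of $\gamma$ has endpoints $0$ and $\infty$, ordered
according to the direction of the twist. Then
\[
t_w\circ\tw_\gamma^s=\tr(U_1H\,U_2H\cdots U_nH),\qquad
H=\operatorname{diag}(e^s,e^{-s}),
\]
where the $U_j$ are the changes of frame and do not depend on $s$. The
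coefficients of $e^{ns}$ and $e^{-ns}$ are products of diagonal entries of the
$U_j$. These entries are nonzero, because distinct lifts of $\gamma$ have no
common endpoint. This proves (1) and (2). Differentiating at $s=0$ inserts, at
each crossing in turn, the matrix
$\operatorname{diag}(1,-1)=\pm(C-C^{-1})/\sqrt{\Delta_\gamma}$, where $C$ is the
holonomy of $\gamma$ based at that crossing. This proves (3), as in~\cite{Go1}.
\end{proof}

Let $\deg_\gamma f$ be the largest exponent of $f\neq0$ along $\gamma$. For a
nonzero polynomial $p$ with complex coefficients we have
\begin{equation}\label{eq:deg}
\deg_\gamma p(t_b)=\deg p\cdot i(\gamma,b).
\end{equation}
Also, $D_\gamma t_b\neq0$ exactly when $b$ crosses $\gamma$. Applying this to
duals shows that the derivations $D_\gamma$ for $\gamma$ in a system are linearly
independent over $K$. Recall that the common kernel of $k$ linearly independent
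derivations of $K$ is a field of transcendence degree at most $d-k$ over $\C$.

\section{The Grading Defined by a Maximal System}\label{sec:grading}

Let $\tau$ be a maximal system. Choose one-sided curves
$\alpha_1,\ldots,\alpha_r$, one in each non-orientable piece, and put
\[
K_\tau=\C\big(t_{\alpha_1},\ldots,t_{\alpha_r},\ t_\gamma\ (\gamma\in\tau)\big).
\]
By~\eqref{eq:count}, this is a field of rational functions in $d-|\tau|$
independent variables.

\begin{lemma}\label{lem:closed}
The field $K_\tau$ is algebraically closed in $K$. It is the common kernel of the
derivations $D_\gamma$, $\gamma\in\tau$, and so it does not depend on the choice
of the $\alpha_j$.
\end{lemma}
\begin{proof}
For the first statement it is enough to show that a general fiber of the map
$X(S)\to\C^{d-|\tau|}$ given by the above traces is irreducible. The boundary
traces determine the character of a pair of pants. The group of a piece $N_{1,2}$
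is free on one-sided loops $\alpha_j,\beta_j$, and its boundary loops are
$\alpha_j\beta_j$ and $\alpha_j\beta_j^{-1}$. Since $t_{\alpha_j}t_{\beta_j}$ is
the sum of the boundary traces, the character of this piece is also determined
when $t_{\alpha_j}\neq0$.

On a general fiber these characters are irreducible and $t_\gamma\neq\pm2$ for all
$\gamma\in\tau$, because this is so on $\T$. Thus the representations of the
pieces are fixed up to conjugation. A point of the fiber is obtained by choosing,
for each $\gamma\in\tau$, a gluing matrix from a coset of the centralizer $\C^*$
of the holonomy of $\gamma$. So the fiber is an image of $(\C^*)^\tau$, and it is
irreducible.

The common kernel contains $K_\tau$ and has transcendence degree at most
$d-|\tau|$. Hence it equals $K_\tau$.
\end{proof}

Let $F$ be an algebraic closure of $K_\tau$ containing the functions
$\sqrt{\Delta_\gamma}$, $\gamma\in\tau$. By Lemma~\ref{lem:closed},
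$L=K\otimes_{K_\tau}F$ is a field, and its subfield generated by $K$ and the
$\sqrt{\Delta_\gamma}$ is identified with the corresponding field of functions on
$\T$. Let $B\subset L$ be the ring generated by $F$ and $A$. The derivations
$\partial_\gamma=D_\gamma/\sqrt{\Delta_\gamma}$ extend $F$-linearly to $L$. They
commute, they preserve $B$, and their common kernel is $F$. By
Lemma~\ref{lem:twist}(1) they are diagonalizable on $B$ with integer eigenvalues.
Therefore $B$ is a graded domain,
\[
B=\bigoplus_{m\in\Z^\tau}B_m,\qquad
B_m=\{u\in B\mid\partial_\gamma u=m_\gamma u\text{ for all }\gamma\in\tau\},
\qquad B_0=F.
\]
The \textit{weights} of an element of $B$ are the degrees of its nonzero
homogeneous components. For $f\in A$, the exponents of $f$ along $\gamma$ are the
$\gamma$-coordinates of its weights.

\begin{lemma}\label{lem:grading}
The grading has the following properties.
\begin{enumerate}
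\item The set of weights of $f\in A$ is invariant under changing the sign of any
one coordinate.
\item The units of $B$ are exactly its nonzero homogeneous elements.
\item There is a discrete valuation $v_\tau$ on $K$ such that an element $f\in A$
satisfies $v_\tau(f)\geq0$ if and only if $f\in K_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\Delta_\gamma$ are independent modulo squares in $K_\tau$. Hence
some automorphism of $F$ over $K_\tau$ changes the sign of a given
$\sqrt{\Delta_\gamma}$ and fixes the other square roots. It induces an
automorphism of $B$ that fixes $A$, conjugates $\partial_\gamma$ to
$-\partial_\gamma$, and commutes with the remaining derivations. This gives (1).

It also shows that $B_{-m}\neq0$ whenever $B_m\neq0$. Since $B_0$ is a field,
nonzero homogeneous elements are units. Conversely, units of a
$\Z^\tau$-graded domain are homogeneous. This gives (2).

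For $0\neq f\in A$ let $-v_\tau(f)$ be the maximum of $\sum_\gamma m_\gamma$ over
the weights $m$ of $f$. This defines a valuation because $B$ is a graded domain.
By (1), the maximum is also that of $\sum_\gamma|m_\gamma|$. So $v_\tau(f)\geq0$
exactly when $f$ is homogeneous of degree $0$, and (3) follows from
Lemma~\ref{lem:closed}.
\end{proof}

\section{The Map on Curves Induced by a Dominant Morphism}\label{sec:curves}

Let $S'$ be a second closed connected surface with $\chi(S')<0$. Objects attached
to $S'$ carry a prime. Fix a dominant morphism $\Phi:X(S)\to X(S')$, and let
$\theta=\Phi^*:A'\to A$. This homomorphism is injective, so it extends to
$K'\to K$, and $d'\leq d$.

\subsection{Matching Twist Flows}

\begin{proposition}\label{prop:tree}
For every maximal system $\tau$ of $S$ there is a maximal system $\tau'$ of $S'$
with $\theta(K'_{\tau'})\subset K_\tau$.
\end{proposition}
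\begin{proof}
Let $v=v_\tau\circ\theta$. We first find a pants decomposition $\sigma$ of $S'$,
possibly containing one-sided curves, such that $v(t_a)\geq0$ for all
$a\in\sigma$. This is clear if $v$ is trivial. Otherwise we use the construction
of~\cite{CS}. There is a representation of $\pi_1(S')$ into $\SL_2$ of a finite
extension of $K'$ with traces $t_w$. Extend $v$ to this field. Then $\pi_1(S')$
acts without inversions on the Bruhat-Tits tree. Take an equivariant map from the
universal cover of $S'$ to the tree, transverse to the midpoints of edges. The
preimage of the midpoints descends to a two-sided closed $1$-submanifold
$\Lambda\subset S'$. Every loop $w$ missing $\Lambda$ fixes a vertex, and so
$v(t_w)\geq0$.

Discard the null-homotopic components of $\Lambda$, replace those bounding
M\"obius bands by the cores of the bands, and extend the resulting set of curves
to a pants decomposition $\sigma$. Every curve of $\sigma$ can be homotoped off
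$\Lambda$, so $\sigma$ is as required.

By Lemma~\ref{lem:grading}(3), $\theta(t_a)\in K_\tau$ for all $a\in\sigma$. Let
$\sigma_2$ be the set of two-sided curves in $\sigma$, and extend it to a maximal
system $\tau'$. Counting boundary components of pairs of pants gives
$|\sigma|=d'-|\sigma_2|$. So the common kernel of the $D_a$, $a\in\sigma_2$, is
algebraic over $\C(t_a\mid a\in\sigma)$. This kernel contains $K'_{\tau'}$, and
$K_\tau$ is algebraically closed in $K$. The proposition follows.
\end{proof}

Fix $\tau$ and $\tau'$ as in Proposition~\ref{prop:tree}. Extend
$\theta:K'_{\tau'}\to K_\tau$ to $F'\to F$. This gives a field embedding
$\theta:L'\to L$ with $\theta(B')\subset B$. Units go to units, so by
Lemma~\ref{lem:grading}(2) homogeneous elements go to homogeneous elements. Write
$e_a$ and $e_\gamma$ for the coordinate vectors of $\Q^{\tau'}$ and $\Q^\tau$. If
$b$ is dual to $a\in\tau'$, then the weights of $t_b$ lie in $\Z e_a$ and are not
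all zero. Hence the group of degrees occurring in $B'$ spans $\Q^{\tau'}$, and
there is a linear map
\[
M:\Q^{\tau'}\to\Q^\tau\qquad\text{with}\qquad\theta(B'_m)\subset B_{Mm}.
\]
We say that $a\in\tau'$ is \textit{matched with} $\gamma\in\tau$ if $Me_a$ is a
nonzero multiple of $e_\gamma$. A two-sided curve $\gamma$ of $S$ is
\textit{active} if $D_\gamma$ does not vanish on $\theta(A')$.

\begin{lemma}\label{lem:match}
With this notation the following hold.
\begin{enumerate}
\item If $Me_a\neq0$, then $a$ is matched with a unique curve of $\tau$.
\item A curve $\gamma\in\tau$ is active if and only if some curve is matched with
it.
\item If $a$ is matched with $\gamma$, then $\theta(\Delta_a)=q^2\Delta_\gamma$
for some nonzero $q\in K_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Me_a\neq0$ and let $b$ be dual to $a$. The weights of $\theta(t_b)$ are the
images under $M$ of those of $t_b$. They lie on the line $\Q Me_a$ and are not all
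zero. By Lemma~\ref{lem:grading}(1), this line is a coordinate axis $\Q e_\gamma$.
This proves (1), and it shows that $D_\gamma\theta(t_b)\neq0$. If no curve is
matched with $\gamma$, then all weights of elements of $\theta(A')$ have
$\gamma$-coordinate zero. This proves (2).

If $Me_a=ke_\gamma$, then
$\partial_\gamma\theta(t_b)=k\,\theta(\partial_at_b)$. Thus
\[
q=\frac{\theta(\sqrt{\Delta_a})}{\sqrt{\Delta_\gamma}}
=\frac{k\,\theta(D_at_b)}{D_\gamma\theta(t_b)}
\]
lies in $F\cap K=K_\tau$, which proves (3).
\end{proof}

Let $T_n$ be the Chebyshev polynomial defined by
$T_n(\lambda+\lambda^{-1})=\lambda^n+\lambda^{-n}$.

\begin{lemma}\label{lem:cheb}
Let $a$ be matched with $\gamma$. Suppose that some two-sided curve $\delta$ is
dual to $\gamma$ and disjoint from $\alpha_1,\ldots,\alpha_r$. Then
$\theta(t_a)=\pm T_n(t_\gamma)$ for some $n\geq1$. In particular, $\delta$ is
active.
\end{lemma}
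\begin{proof}
Write $K_\tau=E(t_\gamma)$, where $E$ is generated by the other variables. These
variables are constant along the twist flow of $\delta$. Let $p=\theta(t_a)$, and
write $p=P(t_\gamma)/Q(t_\gamma)$ with $P,Q$ coprime polynomials over $E$ and $Q$
monic. At a generic point of $\T$, the polynomials $P$ and $Q$ specialize to
coprime complex polynomials. Along the $\delta$-orbit of this point,
$Q(t_\gamma)p=P(t_\gamma)$ is an identity of Laurent polynomials in $e^s$. Since
$t_\gamma$ has both positive and negative exponents, it takes every complex value
for $s\in\C$. A root of $Q$ would therefore be a root of $P$. Hence $Q=1$ and
$p\in E[t_\gamma]$.

By Lemma~\ref{lem:match}(3), $p^2-4=q^2(t_\gamma^2-4)$. As $t_\gamma^2-4$ is
square-free, $q\in E[t_\gamma]$ too. Substitute $t_\gamma=\lambda+\lambda^{-1}$.
The two elements $\frac12\big(p\pm q(\lambda-\lambda^{-1})\big)$ of
$E[\lambda,\lambda^{-1}]$ have product $1$ and are exchanged by
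$\lambda\mapsto\lambda^{-1}$. So they are $c\lambda^n$ and $c\lambda^{-n}$ with
$c^2=1$, and $n\neq0$ since $q\neq0$. Their sum is $p$.
\end{proof}

Note that Lemma~\ref{lem:cheb} applies to $\tau=\tau_Y\cup\{\gamma\}$ whenever
$\gamma$ and $\delta$ are distinct curves in a one-holed torus $Y$. If $\chi(S)$
is odd, we take for $\alpha_1$ the curve $\alpha$ used to define $\tau_Y$.

\subsection{The Euler Characteristics Are Equal}

\begin{proposition}\label{prop:euler}
We have $\chi(S)=\chi(S')$, and every two-sided curve of $S$ is active.
\end{proposition}
\begin{proof}
Consider $\Sigma_0$ and $\tau_0$ from Section~\ref{sec:systems}. Each
$\gamma\in\tau_0$ has a dual $\delta_\gamma$ that is a nonseparating curve of
$\Sigma_0$: take the image of $\gamma$ under the Dehn twist about any dual in
$\Sigma_0$. The $2|\tau_0|\geq d-2$ derivations $D_\gamma$, $D_{\delta_\gamma}$
are linearly independent, as one sees by first applying a relation among them to
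the traces of the curves of $\tau_0$. Their common kernel has transcendence degree
at most $2$, whereas $d'\geq3$. So some nonseparating curve of $\Sigma_0$ is
active.

By Lemmas~\ref{lem:match}(2) and~\ref{lem:cheb}, a two-sided curve meeting an
active curve exactly once is active. By the usual surgery argument
(cf.~\cite{Li}), any two nonseparating curves of $\Sigma_0$ are joined by a
sequence of curves in which consecutive terms meet once. Hence all curves of
$\tau_0$ are active. Lemma~\ref{lem:match} now gives $|\tau_0|\leq|\tau_0'|$ for a
maximal system $\tau_0'$ of $S'$, and so
\[
d-2\leq2|\tau_0|\leq2|\tau_0'|\leq d'\leq d.
\]
Both $d$ and $d'$ are multiples of $3$, so $d=d'$. Thus $K$ is algebraic over
$\theta(K')$, and no nonzero derivation of $K$ vanishes on $\theta(A')$.
\end{proof}

\begin{corollary}\label{cor:phi}
To each curve $\gamma$ belonging to a top dimensional system of $S$ one can assign
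a two-sided curve $\phi(\gamma)$ of $S'$ and a rational number $k_\gamma>0$ so
that the following hold.
\begin{enumerate}
\item The map $\phi$ sends each top dimensional system $\tau$ bijectively to a top
dimensional system $\tau'$, and $\phi(\gamma)$ is matched with $\gamma$.
\item For $f\in A'$, the exponents of $\theta(f)$ along $\gamma$ are the exponents
of $f$ along $\phi(\gamma)$ multiplied by $k_\gamma$. In particular, for every
curve $b$ of $S'$,
\begin{equation}\label{eq:phi}
\deg_\gamma\theta(t_b)=k_\gamma\,i(\phi(\gamma),b).
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\tau$ be top dimensional. All its curves are active, and
$|\tau'|\leq\lfloor d/2\rfloor=|\tau|$. By Lemma~\ref{lem:match}, matching is a
bijection between $\tau'$ and $\tau$. Define $\phi(\gamma)$ and $k_\gamma$ by
$Me_{\phi(\gamma)}=\pm k_\gamma e_\gamma$. Since $M$ is injective, it carries the
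weights of $f$ onto those of $\theta(f)$. Together with
Lemma~\ref{lem:grading}(1), this gives (2). Finally, \eqref{eq:phi} determines the
set of curves crossing $\phi(\gamma)$, so $\phi(\gamma)$ and $k_\gamma$ depend
only on $\gamma$.
\end{proof}

\subsection{Preserving One-Holed Tori}

Let $Y\subset S$ be a one-holed torus. For each curve $\gamma$ in $Y$,
Lemma~\ref{lem:cheb} gives an integer $n_\gamma\geq1$ with
\begin{equation}\label{eq:T}
\theta(t_{\phi(\gamma)})=\pm T_{n_\gamma}(t_\gamma).
\end{equation}
By~\eqref{eq:deg} and~\eqref{eq:phi}, all curves $\gamma,\delta$ in $Y$ satisfy
\begin{equation}\label{eq:int}
k_\gamma\,i(\phi(\gamma),\phi(\delta))=n_\delta\,i(\gamma,\delta).
\end{equation}

\begin{lemma}\label{lem:torus}
The images under $\phi$ of the curves in $Y$ lie in a one-holed torus
$Y'\subset S'$.
\end{lemma}
\begin{proof}
The images are disjoint from $\phi(\tau_Y)$, and they cross one another
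by~\eqref{eq:int}. So they lie in one component $Z$ of $S'$ cut along
$\phi(\tau_Y)$. Let $a$ and $b$ be two of them. The surface $Z$ is obtained by
gluing along $a$ one or two pieces of the top dimensional system
$\phi(\tau_Y)\cup\{a\}$, and at most one piece is non-orientable. Hence $Z$ is a
one-holed torus, $N_3$, $N_{2,1}$, a four-holed sphere or $N_{1,3}$. In the first
two cases we are done, and $N_{2,1}$ does not contain two two-sided curves. We
rule out the other two cases.

Case 1: $Z$ is a four-holed sphere. Identify the curves in $Y$, and those in $Z$,
with their slopes in $\mathbb P^1(\Q)$. In both surfaces the ratio
\[
\frac{i(\gamma_1,\gamma_3)\,i(\gamma_2,\gamma_4)}
{i(\gamma_1,\gamma_4)\,i(\gamma_2,\gamma_3)}
\]
is the absolute value of the cross-ratio of the four slopes. By~\eqref{eq:int},
$\phi$ preserves it. After composing with an element of $\PGL_2(\Q)$, the map on
slopes fixes $0,1,\infty$ and preserves $|x|$ and $|x-1|$, so it is the identity.
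Thus every curve in $Z$ is the image of a curve in $Y$. The traces on $\pi_1(Y)$
are polynomials in three of them. By~\eqref{eq:T}, the field $H$ generated by the
traces of the curves in $Z$ has transcendence degree at most $3$.

Let $t_1,\ldots,t_4$ be the boundary traces of $Z$. By the trace identities of the
four-holed sphere~\cite{Go2}, each of
\[
t_1t_2+t_3t_4,\qquad t_1t_3+t_2t_4,\qquad t_1t_4+t_2t_3
\]
has the form $t_xt_y+t_z+t_{z'}$ for curves $x,y,z,z'$ in $Z$, and so it lies in
$H$. The $t_j$ are among the algebraically independent traces of the curves of
$\phi(\tau_Y)$, and each of those occurs at most twice. Up to order, we may
therefore specialize $(t_1,\ldots,t_4)$ to $(u,u,v,v)$. The three expressions
become $u^2+v^2$, $2uv$ and $2uv$, so they have transcendence degree at least $2$.
Next, $t_a$ is transcendental over $\C(t_1,\ldots,t_4)$. Finally $t_b$ is
transcendental over $\C(t_1,\ldots,t_4,t_a)$, because $D_a$ vanishes on this field
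and not on $t_b$. So $H$ has transcendence degree at least $4$, a contradiction.

Case 2: $Z=N_{1,3}$. Then $\chi(S)=\chi(S')$ is odd by~\eqref{eq:count}. For each
curve $\gamma$ in $Y$, the system $\tau_Y\cup\{\gamma\}$ is a pants decomposition
of the orientable surface obtained by cutting $S$ along $\alpha$. At least two
distinct curves of $\phi(\tau_Y)$ occur in $\partial Z$. One of them is
$\phi(\eta)$ with $\eta\in\tau_Y$ and $\eta\neq\partial Y$. Choose a dual $\zeta$
of $\eta$ disjoint from $\alpha$. It is two-sided and disjoint from $Y$. By
Lemma~\ref{lem:cheb}, $\theta(t_{\phi(\eta)})$ is a nonconstant polynomial in
$t_\eta$. Replacing $\eta$ by $\zeta$ in $\tau_Y\cup\{\gamma\}$ gives a top
dimensional system. So $\phi(\zeta)$ is defined and is disjoint from $a$ and $b$,
while it crosses $\phi(\eta)$ by~\eqref{eq:deg} and~\eqref{eq:phi}.

On the other hand, let $W\subset Z$ be the union of a regular neighborhood of
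$a\cup b$ with all complementary discs and M\"obius bands. The boundary components
of $W$ are two-sided curves disjoint from $b$ and from the maximal system
$\phi(\tau_Y)\cup\{a\}$. They therefore belong to $\phi(\tau_Y)$, and $W$ is
isotopic to $Z$. So a curve disjoint from $a$ and $b$ is disjoint from
$\partial Z$, a contradiction.
\end{proof}

Call a curve a \textit{handle curve} if it lies in a one-holed torus.

\begin{proposition}\label{prop:handle}
For all handle curves $\gamma$ and $\delta$ of $S$ we have
\[
\theta(t_{\phi(\gamma)})=\pm t_\gamma\qquad\text{and}\qquad
i(\phi(\gamma),\phi(\delta))=i(\gamma,\delta).
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:phi} and~\eqref{eq:T}, it is enough to prove $k_\gamma=n_\gamma=1$
for every curve $\gamma$ in a one-holed torus $Y$. Some curve $b$ in $Y'$ meets
$\phi(\gamma)$ once, so $k_\gamma$ is an integer by~\eqref{eq:phi}.

Choose $\delta$ in $Y$ with $i(\gamma,\delta)=1$, and put $n=n_\delta$. By
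Lemma~\ref{lem:twist}(2) and Corollary~\ref{cor:phi}(2), any two exponents of
$T_n(t_\delta)$ along $\gamma$ differ by a multiple of $2k_\gamma$. We claim that
$n$ and $n-2$ are both exponents. This is clear if $n=1$. In general
$t_\delta\circ\tw_\gamma^s=u_+e^s+u_-e^{-s}$. This function of
$s\in\mathbb R$ is real and of absolute value greater than $2$, so $u_+u_-\neq1$.
For $n\geq2$ we have $T_n(x)=x^n-nx^{n-2}+\cdots$. The coefficients of $e^{ns}$
and $e^{(n-2)s}$ in $T_n(t_\delta)\circ\tw^s_\gamma$ are thus $u_+^n$ and
$nu_+^{n-2}(u_+u_--1)$, and the claim follows. Hence $k_\gamma=1$.

Now~\eqref{eq:int} and the symmetry of $i$ show that $n_\delta$ has the same value
$n$ for all curves $\delta$ in $Y$, and that $\phi$ multiplies intersection
numbers in $Y$ by $n$. Represent the curves in $Y$ and $Y'$ by primitive vectors
of $\Z^2$ up to sign, with $\phi(1,0)=(1,0)$. Then $\phi(j,1)=(m_j,n)$, where
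$|m_j-m_l|=|j-l|$. So $m_j=0$ for some $j$. As $(0,n)$ is primitive, $n=1$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{A Finite Set of Curves}

Let $m=2g$ if $S$ is orientable of genus $g$, and $m=g-1$ if $S=N_g$. Let
$p_0,\ldots,p_m$ be the consecutive vertices of a convex polygon inside a disc,
and let $\Sigma$ be the double cover of the disc branched at these points. The
surface $\Sigma$ is orientable, with one boundary component for even $m$ and two
for odd $m$. We view $S$ as $\Sigma$ capped by a disc in the orientable case, and
by M\"obius bands in the non-orientable case. In the latter case we take
$\Sigma_0=\Sigma$.

For $i<j$ let $c_{i,j}$ be the preimage of the chord $p_ip_j$. Two chords with one
common endpoint give curves meeting once, and $\Sigma$ is a regular neighborhood
of the chain $c_{0,1},c_{1,2},\ldots,c_{m-1,m}$.

Two-sided curves $\gamma$ and $\delta$ meeting once span a one-holed torus. Their
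\textit{resolutions} $\gamma\delta$ and $\gamma\delta^{-1}$ are the only curves in
this torus meeting each of them once. Let $\mathcal R$ be the finite set
consisting of the curves $c_{i,j}$ and the resolutions of all pairs of them whose
chords have one common endpoint. All elements of $\mathcal R$ are handle curves.

\begin{lemma}\label{lem:rigid}
There is an embedding $h:\Sigma\to S'$ with $h(c)=\phi(c)$ for all
$c\in\mathcal R$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:handle}, the curves $\phi(c_{j-1,j})$ are distinct and
form a chain. They are two-sided, so a regular neighborhood of their union is a
copy of $\Sigma$. This gives an embedding $h$ that agrees with $\phi$ on the
chain.

Suppose that $h$ and $\phi$ agree on two curves $\gamma,\delta$ meeting once. By
Lemma~\ref{lem:torus} and Proposition~\ref{prop:handle}, both maps send the two
resolutions of $\gamma,\delta$ bijectively to those of
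$\phi(\gamma),\phi(\delta)$. So they agree on both resolutions as soon as they
agree on one. There is an orientation reversing homeomorphism of $\Sigma$
preserving each curve of the chain, and it exchanges the resolutions of
$c_{0,1},c_{1,2}$. Composing $h$ with it if necessary, we may assume that
$h(c_{0,2})=\phi(c_{0,2})$.

It remains to prove $h(c_{i,j})=\phi(c_{i,j})$ for the other pairs with
$j-i\geq2$. We use induction on $j-i$, and on $i$ when $j-i=2$. The curve
$c_{i,j}$ is a resolution of $\gamma=c_{i,j-1}$ and $\delta=c_{j-1,j}$. Put
\[
\eta=\begin{cases}
c_{i-1,j-1} & \text{if } j-i=2,\\
c_{i+1,j-1} & \text{if } j-i\geq3.
\end{cases}
\]
By induction, $h$ and $\phi$ agree on $\gamma,\delta$ and $\eta$. The two
resolutions are the preimages of the arcs obtained by pushing the path
$p_ip_{j-1}p_j$ off $p_{j-1}$ to either side. One of them, say $c$, is disjoint
from $\eta$. Since $\eta$ meets each of $\gamma$ and $\delta$ once, the other one,
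$c'$, has algebraic intersection number $\pm2$ with $\eta$ in $\Sigma$, and so it
crosses $\eta$. Then $h(c)$ is disjoint from $\phi(\eta)$, while $\phi(c')$
crosses it. Therefore $h(c)=\phi(c)$, and the two maps agree on both resolutions.
\end{proof}

\subsection{The Homeomorphism}

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be closed connected surfaces of negative Euler characteristic, at
least one of which is non-orientable, and let $\Phi:X(S)\to X(S')$ be a dominant
morphism. Then $\Phi[\rho]=[(\varepsilon\rho)\circ h_*^{-1}]$ for a homeomorphism
$h:S\to S'$ and a sign character $\varepsilon$.
\end{theorem}
\begin{proof}
Let $\overline K$ be an algebraic closure of $K$. There are representations
\[
P:\pi_1(S)\to\SL_2(\overline K),\qquad P':\pi_1(S')\to\SL_2(\overline K)
\]
with $\tr P(w)=t_w$ and $\tr P'(w)=\theta(t_w)$. Both are faithful modulo
$\pm I$, since $t_w\neq\pm2$ for $w\neq1$. Let $h$ be the embedding of
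Lemma~\ref{lem:rigid}. We first compare $P$ and $P'\circ h_*$ on $\pi_1(\Sigma)$.

Take the base point over $p_0$, and let $x_j$ be the loop $c_{0,j}$ with either
orientation. Then $x_1,\ldots,x_m$ is a free basis of $\pi_1(\Sigma)$. Put
$X_j=P(x_j)$ and $X_j'=\pm P'(h_*x_j)$. By Proposition~\ref{prop:handle} we can
choose the signs so that $\tr X_j'=\tr X_j$. For $i\neq j$ the curves $x_ix_j$ and
$x_ix_j^{-1}$ belong to $\mathcal R$. Hence $\tr X_i'X_j'$ and
$\tr X_i'(X_j')^{-1}$ agree up to sign with $\tr X_iX_j$ and $\tr X_iX_j^{-1}$,
respectively. Both pairs have the sum $\tr X_i\tr X_j$. The two traces and their
sum are nonzero, so both signs are positive.

It follows that the traceless parts of the $X_j$ and of the $X'_j$ have the same
Gram matrix for the trace form on $\mathfrak{sl}_2(\overline K)$. The first two
span a nondegenerate plane, because $\tr[X_1,X_2]\neq2$. After identifying these
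planes, the components in the plane agree, and the components on the orthogonal
line agree up to one common sign. So an orthogonal transformation of
$\mathfrak{sl}_2(\overline K)$ carries one family to the other. Every such
transformation is a conjugation or the negative of one. After conjugating $P'$, we
therefore have $X_j'=X_j$ for all $j$, or $X_j'=X_j^{-1}$ for all $j$. In the
second case compose $h$ with the covering involution of $\Sigma$, which inverts
every $x_j$. We obtain
\begin{equation}\label{eq:agree}
P'(h_*w)=\pm P(w)\qquad\text{for all }w\in\pi_1(\Sigma).
\end{equation}

If $S$ were orientable, then $h(\partial\Sigma)$ would be null-homotopic
by~\eqref{eq:agree}. So $S'$ would be the union of $h(\Sigma)$ and a disc, and it
would be orientable too. Hence $S$ is non-orientable.

Now $\pi_1(\Sigma)$ injects into $\pi_1(S)$, so $h_*$ is injective
by~\eqref{eq:agree}. The complement of $h(\Sigma)$ therefore has no disc
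component. Its Euler characteristic is zero by Proposition~\ref{prop:euler}, so it
is an annulus or a union of M\"obius bands. Let $y_j$, where $j=1$ or $j=1,2$, be
based loops representing the cores of the M\"obius bands of $S\setminus\Sigma$,
chosen so that the $y_j^2$ are boundary loops in $\pi_1(\Sigma)$. The traces
$t_{y_j}$ are among the independent variables of $K_{\tau_0}$. If the complement
were an annulus, then~\eqref{eq:agree} would give
$t_{y_1}^2-2=\pm(t_{y_2}^2-2)$, which is false. So the complement consists of
M\"obius bands, and $h$ extends to a homeomorphism $S\to S'$.

Let $y=y_j$. By~\eqref{eq:agree}, $P'(h_*y)^2=\pm P(y)^2$. With the minus sign,
taking traces would give $\theta(t_{h_*y})^2=4-t_y^2$. By Lemma~\ref{lem:closed},
$4-t_y^2$ would be a square in the rational function field $K_{\tau_0}$, which it
is not. So the sign is positive, and the traces of $P'(h_*y)$ and $P(y)$ agree up
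to sign. The identity $U=(U^2+I)/\tr U$ now gives $P'(h_*y)=\pm P(y)$.

Since $\pi_1(\Sigma)$ and the $y_j$ generate $\pi_1(S)$, we conclude that
$P'\circ h_*=\varepsilon P$ for a sign character $\varepsilon$. Thus
$\theta(t_{h_*w})=\varepsilon(w)t_w$ for all $w\in\pi_1(S)$, which is the asserted
formula for $\Phi$.
\end{proof}

\begin{corollary}\label{cor:aut}
Let $g\geq3$. Every dominant endomorphism of $X(N_g)$ is an automorphism. The
group $\Aut(X(N_g))$ is $H^1(N_g;\Z/2)\rtimes\Mod(N_g)$ for $g\geq4$, and
$H^1(N_3;\Z/2)\rtimes\PGL_2(\Z)$ for $g=3$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it remains to find the pairs $(\varepsilon,h)$ acting
trivially. For such a pair, $h$ preserves all length functions and so acts
trivially on $\T(N_g)$. This space is the fixed set of an antiholomorphic
involution of the Teichm\"uller space of the orientation cover, which has genus
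$g-1$. The orientation preserving lift of $h$ acts holomorphically and fixes this
set, so it acts trivially. Hence the lift is the trivial mapping class or, for
$g=3$, possibly the hyperelliptic involution. The lift determines the class of
$h$, and $\Mod(N_3)\cong\mathrm{GL}_2(\Z)$~\cite{BiC}. So $h$ is trivial, or $g=3$
and $h$ is the central element $-I$. If $h$ is trivial, then so is $\varepsilon$,
because no $t_w$ is zero.

The element $-I$ extends the elliptic involution of the one-holed torus
$\Sigma\subset N_3$, and it is an isometry of every hyperbolic structure. It
therefore acts on $X(N_3)$ as a sign character. This character is trivial, since
$-I$ fixes the curves $x_1$, $x_2$ and $y_1$. So the kernel for $g=3$ is generated
by $(1,-I)$.
\end{proof}

\section{The Klein Bottle}\label{sec:klein}

The assumption on the Euler characteristic cannot be removed. Write
\[
\pi_1(N_2)=\langle a,b\mid bab^{-1}=a^{-1}\rangle
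\]
and use the coordinates $(x,y,z)=(t_a,t_b,t_{ab})$. If $\rho(a)=\pm I$, then
$\rho(b)$ is arbitrary. Otherwise $\rho(b)$ anticommutes with the nonzero
traceless part of $\rho(a)$, which forces $y=z=0$, and $x$ is arbitrary. Hence
$X(N_2)$ is the union of the three lines
\[
\{x=2,\ z=y\},\qquad\{x=-2,\ z=-y\},\qquad\{y=z=0\}.
\]
The map $(x,y,z)\mapsto(x,cy,cz)$ is an automorphism for every $c\in\C^*$, so
$\Aut(X(N_2))$ is uncountable. Moreover, $(x,y,z)\mapsto(x,y^3,z^3)$ is a
surjective endomorphism that is not invertible.

We have not considered non-orientable surfaces with boundary, where the natural
question concerns character varieties with prescribed boundary traces.

\end{document}
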